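\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\bigo{\mathcal{O}}
\def\q{\mathfrak{q}}
\def\e{\mathfrak{e}}
\def\p{\mathfrak{p}}
\def\NN{\mathcal{N}}
\def\RR{\mathcal{R}}
\def\UU{\mathcal{U}}
\def\TT{\mathcal{T}}
\def\A{\mathbf{A}}
\def\ed{\,\mathrm{d}}
\let\phi=\varphi
\let\epsilon=\varepsilon
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The magnetic Dirichlet-to-Neumann operator in three dimensions]%
{Two-term asymptotics and strong diamagnetism for the magnetic
Dirichlet-to-Neumann operator\\ in three dimensions}
\author{Claude}
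\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second term in the strong field expansion of the lowest magnetic
Dirichlet-to-Neumann eigenvalue of an arbitrary smooth bounded domain in $\R^3$,
with a remainder of optimal order. It comes from a two-term formula for the Robin
problem. In the Neumann case this formula removes the generic assumptions from a
theorem of Helffer and Morame and gives the optimal remainder. We then prove that
the Dirichlet-to-Neumann eigenvalue increases for large fields, unless the
boundary osculates a cylinder parallel to the field along a closed cross-section.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The operators and main results}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Sigma$ and
interior unit normal $N$. We apply the magnetic field $B\beta$, where $B>0$ and
$\beta=(0,0,1)$, and put
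\[
\A=\tfrac12(-x_2,x_1,0),\qquad P=-i\nabla+B\A .
\]
The magnetic Dirichlet-to-Neumann operator sends the boundary value of a solution
of $P^2v=0$ to its exterior covariant normal derivative. Its lowest eigenvalue is
\[
\sigma(B)=\inf_{v\in H^1(\Omega),\ v|_\Sigma\neq0}\
\frac{\int_\Omega|Pv|^2\ed x}{\int_\Sigma|v|^2\ed S}.
\]
For $\gamma\in\R$ we also let $\lambda(B,\gamma)$ be the lowest eigenvalue in
$L^2(\Omega)$ of the Robin form
\[
\q[v]=\int_\Omega|Pv|^2\ed x+\gamma\sqrt B\int_\Sigma|v|^2\ed S,
\qquad v\in H^1(\Omega).
\]
The two problems are linked by $\lambda\bigl(B,-\sigma(B)/\sqrt B\bigr)=0$.

The geometry enters through the function $b=\beta\cdot N$ on $\Sigma$ and the sets
\[
\Gamma=\{b=0\}\neq\emptyset,\qquad \Gamma_0=\{b=0,\ \mathrm db=0\}.
\]
Where $|b|<1$ we have the orthonormal tangent frame
\[
E_1=\frac{N\times\beta}{\sqrt{1-b^2}},\qquad E_2=\frac{\beta-bN}{\sqrt{1-b^2}},
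\]
and $\partial_1$, $\partial_2$ denote the derivatives along $E_1$, $E_2$. The
constants $\Theta(\gamma)$, $\delta(\gamma)>0$, $\alpha\approx0.5409$ and
$\hat\nu_0>0$ come from two model operators, see Appendix~\ref{sec:models}. In
particular $\Theta(-\alpha)=0$. We define
\begin{equation}\label{eq:K}
K(\gamma)=2^{-2/3}\hat\nu_0\,\min_{\Gamma}
\Bigl(\delta(\gamma)^2(\partial_1b)^2+\delta(\gamma)(\partial_2b)^2\Bigr)^{1/3}.
\end{equation}
Thus $K(\gamma)=0$ exactly when $\Gamma_0\neq\emptyset$.

\begin{thm}\label{thm:DN}
For every bounded smooth domain $\Omega\subset\R^3$,
\begin{equation}\label{eq:DN}
\sigma(B)=\alpha B^{1/2}+\frac{K(-\alpha)}{\Theta'(-\alpha)}\,B^{1/6}+\bigo(1),
\quad\text{as }B\to\infty.
\end{equation}
\end{thm}

\begin{thm}\label{thm:robin}
For every bounded smooth domain $\Omega\subset\R^3$, and uniformly for $\gamma$
in compact intervals,
\begin{equation}\label{eq:robin}
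\lambda(B,\gamma)=\Theta(\gamma)B+K(\gamma)B^{2/3}+\bigo(B^{1/2}),
\quad\text{as }B\to\infty.
\end{equation}
\end{thm}

\begin{remark}
The remainders cannot be improved in this generality. Suppose that
$\Omega\cap\{|x_3|<1\}=\mathbb D\times(-1,1)$, with $\mathbb D$ the unit disc, so
that $K=0$. Use a ground state of the disc times a cut-off in $x_3$ as a trial
state. The planar expansions in \cite{HKN} and \cite{FH} then give
$\sigma(B)\leq\alpha B^{1/2}-\frac13(1+\alpha^2)+o(1)$ and
$\lambda(B,0)\leq\Theta(0)B-C_1B^{1/2}+\bigo(1)$, with $C_1>0$.
\end{remark}

Our last result concerns monotonicity. It uses the following condition.

\begin{assump}\label{assump}
The set $\Gamma_0$ contains no closed curve that lies in a plane
$\{x_3=\mathrm{const}\}$.
\end{assump}

If the Gauss curvature does not vanish on $\Gamma$, then $\Gamma_0$ is empty. So
the assumption holds for the ball and for every convex body of positive curvature.

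\begin{thm}\label{thm:mono}
For every bounded smooth domain the one-sided derivatives $\sigma'_\pm(B)$ exist,
$\sigma'_+\leq\sigma'_-$, and $\liminf_{B\to\infty}B^{1/2}\sigma'_+(B)\geq0$.
Under Assumption~\ref{assump},
\begin{equation}\label{eq:mono}
\liminf_{B\to\infty}B^{1/2}\sigma_+'(B)>0,
\end{equation}
and so $\sigma$ is strictly increasing on a half-line.
\end{thm}

We do not decide whether $\sigma$ is eventually increasing when
Assumption~\ref{assump} fails.

\subsection{Motivation}
\subsubsection{The second term in three dimensions}
Chakradhar, Gittins, Habib and Peyerimhoff \cite{CGHP} conjectured that
$\sigma(B)\to\infty$. Helffer and Nicoleau \cite{HN} treated the disc. Helffer,
Kachmar and Nicoleau \cite{HKN} then found two terms for planar domains, and the
leading term $\alpha B^{1/2}$ in three dimensions. They point out that finer
information requires the Robin problem with a parameter of size $B^{1/2}$, while
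the three-dimensional results in \cite{HKR} only allow parameters $o(B^{1/2})$.
Theorems~\ref{thm:DN} and~\ref{thm:robin} settle this problem.

For the Neumann condition, $\gamma=0$, the leading term is due to Lu and Pan
\cite{LP}. Pan \cite{Pan} found the second term as an upper bound. The best
general result that we know is the theorem of Helffer and Morame \cite{HM}. It
assumes that $\Gamma_0=\emptyset$ and that $\beta$ is tangent to $\Gamma$ only at
isolated points, and its remainder is $\bigo(B^{2/3-\eta})$ for some $\eta>0$.
Further terms are known for the ball \cite{FP}, and for convex domains where the
minimum in \eqref{eq:K} is unique and non-degenerate \cite{HR}.
Theorem~\ref{thm:robin} needs none of these assumptions, and it gives the optimal
value $\eta=1/6$.

\subsubsection{Strong diamagnetism}
In the disc, the lowest eigenvalue increases with $B$ both for the
Dirichlet-to-Neumann problem \cite{HN} and for the Neumann problem \cite{LS}.
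Monotonicity can fail for the Robin problem in the ball \cite{Mi}. We know of no
earlier monotonicity result for $\sigma$ in a three-dimensional domain with a
constant field.

We build on the method of Fournais and Persson \cite{FP} for the Neumann problem
in the ball. They reduce the operator in two steps, first to the de~Gennes model
across the boundary and then to the Montgomery model across $\Gamma$. They then
split the slope of the eigenvalue into two parts. The normal profile contributes
$\Theta(0)$, and flux quantization costs at most $\frac12\delta(0)$, which is
smaller.

We carry out both reductions without symmetry. For $\sigma$ the two competing
numbers turn out to be \emph{equal}, see \eqref{eq:critical}, so their comparison
gives no strict sign. The sign in \eqref{eq:mono} comes from the second
reduction. The force that confines the ground state near $\Gamma$ requires a
non-uniform current, and this makes the cost of flux quantization strictly
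smaller.

Several tools are borrowed. The splitting of the half-space potential in
Lemma~\ref{lem:rough} is taken from the Neumann theory \cite{LP,FH}.
Lemma~\ref{lem:comm} is a commutator estimate of the kind used in \cite{HMo}. The
inequality $m<f^2$ in Lemma~\ref{lem:dG} is the linear form of the positivity of
the cost function in \cite{CR}. Multiplying an eigenfunction by a coordinate, as
in Section~\ref{sec:mono}, goes back to \cite{PPW}.

\subsection{Organization of the paper}
Section~\ref{sec:rough} contains lower bounds that hold for all functions
supported near the boundary. In Section~\ref{sec:trial} we construct trial
states, which give the upper bound in \eqref{eq:robin}. These two sections are
combined in Section~\ref{sec:loc} to localize the ground states. The matching
lower bound is proved in Section~\ref{sec:refined}, and Theorems~\ref{thm:DN}
and~\ref{thm:robin} follow in Section~\ref{sec:proof}. Theorem~\ref{thm:mono} is
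proved in Section~\ref{sec:mono}.

\subsection{Boundary coordinates, auxiliary operators and quadratic forms}
From now on $\gamma$ stays in a fixed compact interval and $B$ is large. The
constants $c,C>0$ depend only on that interval and on $\Omega$. We omit the
argument $\gamma$ in $\Theta$, $\delta$, $K$ and in the objects $\xi$, $f$,
$\eta$ of Appendix~\ref{sec:models}.

The diamagnetic inequality gives, for every $\epsilon>0$,
\begin{equation}\label{eq:trace}
\sqrt B\int_\Sigma|v|^2\ed S\leq\epsilon\|Pv\|^2+C_\epsilon B\|v\|^2 .
\end{equation}
If $\psi$ is a ground state of $\q$, its current $j=\re(\bar\psi P\psi)$ is
divergence free and tangent to $\Sigma$. For every complex Lipschitz function
$U$, the eigenvalue equation tested with $|U|^2\psi$ gives
\begin{equation}\label{eq:ims}
\q[U\psi]-\lambda\|U\psi\|^2
=\int_\Omega|\nabla U|^2|\psi|^2+2j\cdot\im(\bar U\nabla U)\ed x .
\end{equation}

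Near $\Sigma$ we write $x=x'+tN(x')$, with $x'\in\Sigma$, and put
$\tau=\sqrt B\,t$. Functions and forms on $\Sigma$ are extended independently of
$t$. We multiply $E_1$ and $E_2$ by a smooth function $\chi_*(b)$, equal to $1$
for $|b|\leq1/2$ and to $0$ for $|b|\geq3/4$. They are then smooth on all of
$\Sigma$, and we denote the dual one-forms by $\theta_1$, $\theta_2$.

Let $\omega=\mathrm dx_1\wedge\mathrm dx_2$, and let $A^0$ be the restriction of
the one-form $\A$ to $\Sigma$. We have $\omega(N,V)=V\cdot(\beta\times N)$. Hence,
with $\Phi=\int_0^t\A\cdot N\ed t'$, the form $\A-\mathrm d\Phi$ has no
$\mathrm dt$-component, and for $|b|\leq1/2$
\begin{equation}\label{eq:gauge}
\A-\mathrm d\Phi=A^0-t\sqrt{1-b^2}\,\theta_1+\bigo(t^2).
\end{equation}
We always use this gauge near $\Sigma$.

On $L^2(\Sigma)$ we introduce the symmetric operators
\begin{align*}
X&=-i\partial_1-\tfrac i2\Div E_1+BA^0(E_1)-\xi\sqrt B\,\theta_1(E_1),\\
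Z&=-i\partial_2-\tfrac i2\Div E_2+BA^0(E_2).
\end{align*}
The operator $X$ is essentially self-adjoint. The group $e^{isX}$ acts by
composition with the flow of $E_1$, followed by multiplication with a smooth
function. Since $\omega(E_1,E_2)=\pm\chi_*^2b$, and $[E_1,E_2]$ is a smooth
combination of $E_1$ and $E_2$, we have
\begin{equation}\label{eq:XZ}
[X,Z]=\pm iB\chi_*^2\,b+\sqrt B\,c_0+c_1X+c_2Z,
\end{equation}
where the functions $c_k$ and their derivatives are bounded uniformly in $B$.

Let $\|\cdot\|_0$ be the norm in $L^2(\Sigma\times\R_+,\ed S\ed t)$. We put
$Y=X+\sqrt B(\xi-\tau)$ and $Dv=(\partial_tv,Yv,Zv)$, and define
\[
\e[v]=\|Dv\|_0^2+\gamma\sqrt B\int_\Sigma|v|^2\ed S-\Theta B\|v\|_0^2 .
\]
With $L=\log^2B$, we will mostly work in the set
\[
\UU=\{\tau\leq2L,\ |b|\leq2B^{-1/10}\}.
\]
There the metric and the volume element differ from the product ones by factors
$1+\bigo(t)$. By \eqref{eq:gauge}, the components of $Pv$ along $N$, $E_1$, $E_2$
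are
\begin{equation}\label{eq:PD}
(-i\partial_tv,\ Yv,\ Zv)+\bigo(t)|Dv|+\bigo\bigl(1+\tau^2+\sqrt B\,\tau b^2\bigr)|v| .
\end{equation}
It follows that, for $v$ supported in $\UU$,
\begin{gather}
\bigl|\q[v]-\Theta B\|v\|^2-\e[v]\bigr|\leq C\RR[v],\label{eq:compare}\\
\RR[v]:=\int(B^{-1/2}+b^2)(1+\tau)^4\bigl(|Dv|^2+B|v|^2\bigr)\ed S\ed t.\notag
\end{gather}

Finally, for a function $k$ on $\R_+$ we write $k_B(t)=B^{1/4}k(\sqrt Bt)$. We
decompose
\begin{equation}\label{eq:dec}
v=f_B\phi+w,\qquad\phi=\int_0^\infty f_Bv\ed t,
\end{equation}
and set $\NN[v]=\|X\phi\|^2+\|Z\phi\|^2+B\|w\|_0^2+\|Dw\|_0^2$. Then
\begin{equation}\label{eq:Dv}
Dv=\sqrt B\,\bigl((f')_B\phi,\ ((\xi-\tau)f)_B\phi,\ 0\bigr)+r,
\qquad\|r\|_0^2\leq C\NN[v].
\end{equation}

\section{Rough lower bounds}\label{sec:rough}

\begin{lemma}\label{lem:rough}
If $v$ is supported in $\{\tau\leq2L\}$, then
\[
\q[v]\geq\int_\Omega\bigl(\Theta B+cBb^2-CB^{3/4}\bigr)|v|^2\ed x .
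\]
\end{lemma}

\begin{proof}
Consider first a half-space with a constant field of strength $1$ and normal
component $b_0$, where $|b_0|<1$. After a partial Fourier transform the operator
is $-\partial_t^2-\partial_z^2+W$, with
$W=\bigl(p+(1-b_0^2)^{1/2}t-b_0z\bigr)^2$. Put $s=1-b_0^2$. With the Robin
condition, $-\partial_t^2+sW\geq s\Theta(\gamma/\sqrt s)$. Moreover
$-\partial_z^2+b_0^2W\geq b_0^2$. By \eqref{eq:angle} the sum is at least
$\Theta+cb_0^2$. This bound extends to $b_0=\pm1$ by continuity of the form.

Now use a partition of unity at scale $\ell=B^{-3/8}$, with balls centred on
$\Sigma$. The localization error is $\bigo(B^{3/4})\|v\|^2$. In each ball we
flatten the boundary. The metric is then Euclidean up to $\bigo(\ell)$, and in a
suitable gauge the vector potential is linear up to $\bigo(\ell^2)$. By the
Cauchy--Schwarz inequality and \eqref{eq:trace}, the local form is at least
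$1-CB^{-1/4}$ times the half-space form, minus $CB^{3/4}$ times the squared norm.
Since $b$ varies by $\bigo(\ell)$ in each ball, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:comm}
If $\phi$ is supported in $\{|b|\leq1/2\}$, then
\[
B\int_\Sigma|b||\phi|^2\ed S\leq C\bigl(\|X\phi\|^2+\|Z\phi\|^2+B^{2/3}\|\phi\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $g=b(b^2+B^{-2/3})^{-1/2}$. Then $|g|\leq1$, $|\mathrm dg|\leq CB^{1/3}$ and
$gb\geq|b|-B^{-1/3}$. Insert \eqref{eq:XZ} in the identity
$\langle g\phi,[X,Z]\phi\rangle=\langle Xg\phi,Z\phi\rangle-\langle Zg\phi,X\phi\rangle$,
and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:coercive}
We have $\e[v]\geq c\,\NN[v]$. If $v$ is supported in $\UU$, then
\begin{equation}\label{eq:coercive}
\q[v]-\Theta B\|v\|^2\geq c\,\NN[v]+cB\int_\Omega|b||v|^2\ed x-CB^{2/3}\|v\|^2 .
\end{equation}
\end{prop}

\begin{proof}
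The operator $X$ commutes with $t$, with $\partial_t$ and with the decomposition
\eqref{eq:dec}. In the spectral representation of $X$, the form
$\e[v]-\|Zv\|_0^2$ is a direct integral of the forms $B\,a_{x}$ from
Lemma~\ref{lem:fibre}, with $x=X/\sqrt B$. Since
$\|Zv\|_0^2=\|Z\phi\|^2+\|Zw\|_0^2$, the first claim follows from
\eqref{eq:fibretwo}.

For $v$ supported in $\UU$, formula \eqref{eq:Dv} gives
\begin{equation}\label{eq:Rbound}
\RR[v]\leq CL^4\bigl(\sqrt B\,\|\phi\|^2+B\|b\phi\|^2+B^{-1/5}\NN[v]\bigr).
\end{equation}
On the support of $\phi$ we have $L^4b^2=o(1)|b|$. By Lemma~\ref{lem:comm} we
conclude that $\RR[v]=o(1)\bigl(\NN[v]+B^{2/3}\|v\|^2\bigr)$. The same lemma shows
that $B\int|b||v|^2\leq C\bigl(\NN[v]+B^{2/3}\|v\|^2\bigr)$. Now use
\eqref{eq:compare}.
\end{proof}

\section{Trial states}\label{sec:trial}

\subsection{A local model near $\Gamma$}\label{sec:local}
In this subsection we assume that $\Gamma_0=\emptyset$, so that $\Gamma$ is a
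finite union of smooth closed curves. Choose tubular coordinates $(r,y_0)$ around
one of them. After reversing $r$ if necessary,
$\mathrm dA^0=y_0\,g(r,y_0)\ed y_0\wedge\mathrm dr$ with $g>0$. The equation
$y^2/2=\int_0^{y_0}y'g(r,y')\ed y'$ defines a new smooth coordinate $y$, with
$|y|$ comparable to $|b|$. The form $A^0-\frac12y^2\mathrm dr$ is closed.

Fix $x_0=(r_0,0)\in\Gamma$. Near $x_0$ this closed form is exact, and $\theta_1$
is an exact form plus a smooth form that vanishes for $y=0$. So, after a local
change of gauge,
\begin{equation}\label{eq:local}
X=\Pi(E_1)+\bigo(1+\sqrt B|y|),\qquad Z=\Pi(E_2)+\bigo(1+\sqrt B|y|),
\end{equation}
where $\Pi=-i\mathrm d+\frac12By^2\mathrm dr$. The error terms are multiplications
by $c_3+\sqrt B\,y\,c_4$, with $c_3$, $c_4$ and their derivatives uniformly
bounded.

Let $G$ be the value at $x_0$ of the tensor
$\delta E_1\otimes E_1+E_2\otimes E_2$, written in the coordinates $(r,y)$. We
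consider the form
\[
\mathfrak m[u]=\int_{\R^2}G(\overline{\Pi u},\Pi u)\ed r\ed y .
\]
After a Fourier transform in $r$, and with $W=p+By^2/2$, it corresponds to
\[
G^{yy}\Bigl(-i\partial_y+\frac{G^{ry}}{G^{yy}}W\Bigr)^2+\frac{\det G}{G^{yy}}W^2 .
\]
A phase factor and a dilation turn this into a multiple of the Montgomery
operator. Therefore the bottom of the spectrum of $\mathfrak m$ is
\begin{equation}\label{eq:bottom}
2^{-2/3}\hat\nu_0\bigl(G^{yy}\det G\bigr)^{1/3}B^{2/3}.
\end{equation}
It belongs to a generalized eigenfunction $e^{iB^{1/3}p_0r}F(B^{1/3}y)$, where $F$
is a Schwartz function independent of $B$.

Write $\mathrm dS=\varsigma\ed r\ed y$. Then $|b|=|y|/\varsigma$, and at $x_0$ we
have $\det G=\delta/\varsigma^2$ and
$G^{yy}=\varsigma^2G(\mathrm db,\mathrm db)$. Hence
\[
G^{yy}\det G=\delta^2(\partial_1b)^2+\delta(\partial_2b)^2,
\]
and the minimum of \eqref{eq:bottom} over $x_0\in\Gamma$ is $KB^{2/3}$.

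\subsection{The upper bound}

\begin{prop}\label{prop:upper}
It holds that $\lambda(B,\gamma)\leq\Theta B+KB^{2/3}+CB^{1/2}$.
\end{prop}

\begin{proof}
Put $\ell=B^{-1/4}$. We first construct a normalized function $\phi$ on $\Sigma$,
supported in $\{|b|\leq C\ell\}$, such that
\begin{equation}\label{eq:phi}
\delta\|X\phi\|^2+\|Z\phi\|^2\leq KB^{2/3}+CB^{1/2},\qquad
\|X^2\phi\|+\|ZX\phi\|\leq CB^{2/3}.
\end{equation}

Suppose that there is a point in $\Gamma_0$. In the disc of radius $\ell$ around
it we have $b=\bigo(\ell^2)$, so the form $BA^0-\xi\sqrt B\theta_1$ has exterior
derivative $\bigo(\sqrt B)$. In the radial gauge it is $\bigo(B^{1/4})$, with
first derivatives $\bigo(B^{1/2})$. A bump function of width $\ell$ then satisfies
\eqref{eq:phi} with $K=0$.

If $\Gamma_0=\emptyset$, take $x_0$ where \eqref{eq:bottom} is minimal. Multiply
the generalized eigenfunction by a real cut-off of width $\ell$ around $x_0$. This
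changes the Rayleigh quotient of $\mathfrak m$ by $\bigo(\ell^{-2})$. The
variation of the coefficients and of $\mathrm dS$ costs $\bigo(\ell B^{2/3})$.
Since $\|y\phi\|\leq CB^{-1/3}$, the errors in \eqref{eq:local} cost
$\bigo(B^{1/6}B^{1/3})$. Each application of $X$ or $Z$ gives a factor
$\bigo(B^{1/3})$ and preserves the rapid decay in $B^{1/3}y$. This proves
\eqref{eq:phi}.

With $f_1=\eta f$ from Lemma~\ref{lem:dG}, we set
\[
v=f_B\phi+B^{-1/2}(f_1)_BX\phi .
\]
We use that $f$ is orthogonal to $f_1$ and to $(\xi-\tau)f$, and that
$a_0[f_1]=-2\int(\xi-\tau)ff_1=1-\delta$. This gives
\begin{multline*}
\e[v]=\delta\|X\phi\|^2+\|Z\phi\|^2\\
+\bigo\bigl(B^{-1/2}\|X\phi\|\,\|X^2\phi\|+B^{-1}\|X^2\phi\|^2+B^{-1}\|ZX\phi\|^2\bigr).
\end{multline*}
Thus $\e[v]\leq KB^{2/3}+CB^{1/2}$. Cutting $v$ off at $\tau=2L$ costs
$\bigo(B^{-\infty})$. After that, $\RR[v]\leq CB^{1/2}$ and
$\|v\|^2=1+\bigo(B^{-1/3})$, and \eqref{eq:compare} finishes the proof.
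\end{proof}

\section{Localization of the ground states}\label{sec:loc}

Let $\psi$ be a ground state of $\q$, normalized in $L^2(\Omega)$. Fix a smooth
cut-off $\chi$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. We put
\[
\psi_B=\chi(\tau/L)\,\chi(B^{1/10}b)\,\psi,\qquad\varrho=B^{1/3}b .
\]

\begin{prop}\label{prop:loc}
There is an $\epsilon>0$ such that
\begin{equation}\label{eq:agmon}
\int_\Omega e^{2\epsilon\sqrt B\dist(x,\Sigma)}\bigl(|\psi|^2+B^{-1}|P\psi|^2\bigr)\ed x\leq C .
\end{equation}
The norms of $\psi-\psi_B$ and $P(\psi-\psi_B)$ are $\bigo(B^{-\infty})$. If $g$
is a real function on $\Sigma$ whose $C^1$-norm grows at most polynomially in $B$,
then
\begin{equation}\label{eq:weighted}
\NN[g\psi_B]+B\int_\Omega|b||g\psi_B|^2\ed x
\leq CB^{2/3}\|g\psi_B\|^2+C\|\psi_B\,\mathrm dg\|^2+\bigo(B^{-\infty}).
\end{equation}
Moreover, for every $n$,
\begin{gather}
\NN[\psi_B]\leq CB^{2/3},\qquad\|(1+|\varrho|)^n\psi_B\|\leq C_n,\label{eq:moments}\\
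\e[\psi_B]=\lambda(B,\gamma)-\Theta B+\bigo(B^{1/2}).\label{eq:reduce}
\end{gather}
\end{prop}

\begin{proof}
Write $d=\dist(\cdot,\Sigma)$. A function $v$ that vanishes on $\Sigma$ satisfies
$\q[v]\geq B\|v\|^2$, while $\lambda\leq(1-c)B$ by Proposition~\ref{prop:upper}.
So \eqref{eq:ims} with $U=(1-\chi(\sqrt Bd))e^{\epsilon\sqrt Bd}$ gives the bound
on $\psi$ in \eqref{eq:agmon}. The bound on $P\psi$ follows from \eqref{eq:ims}
with $U=e^{\epsilon\sqrt Bd}$, together with \eqref{eq:trace}.

Next take $U=\chi(\tau/L)(1+B^{1/4}b^2)^{n/2}$. By Lemma~\ref{lem:rough},
Proposition~\ref{prop:upper} and \eqref{eq:agmon},
\[
\int_\Omega\bigl(cBb^2-C_nB^{3/4}\bigr)|U\psi|^2\ed x\leq\bigo(B^{-\infty}).
\]
Thus $\|U\psi\|\leq C_n$ for every $n$. As $1/10<1/8$, the mass of $\psi$ in
$\{|b|\geq\frac12B^{-1/10}\}$ is $\bigo(B^{-\infty})$. One more application of
\eqref{eq:ims} and \eqref{eq:trace} gives the estimate on $P(\psi-\psi_B)$.

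It follows that
$\q[g\psi_B]\leq\lambda\|g\psi_B\|^2+\|\psi_B\mathrm dg\|^2+\bigo(B^{-\infty})$.
Now \eqref{eq:coercive} and Proposition~\ref{prop:upper} give
\eqref{eq:weighted}. For $g=(1+\varrho^2)^{n/2}$ it reads
\[
\int_\Omega|\varrho||g\psi_B|^2\ed x\leq C_n\|g\psi_B\|^2+\bigo(B^{-\infty}),
\]
and \eqref{eq:moments} follows.

Finally, the part of $\RR[\psi_B]$ with the factor $B^{-1/2}$ is
$\bigo(B^{1/2})$ by \eqref{eq:agmon}. As in \eqref{eq:Rbound}, the part with the
factor $b^2$ is at most $CL^4(B^{1/3}+B^{7/15})=o(B^{1/2})$. So \eqref{eq:reduce}
follows from \eqref{eq:compare}.
\end{proof}

\section{Refined lower bounds}\label{sec:refined}

\subsection{The operator on the boundary}

\begin{lemma}\label{lem:surface}
For all $u\in H^1(\Sigma)$,
\[
\delta\|Xu\|^2+\|Zu\|^2\geq\bigl(KB^{2/3}-CB^{1/2}\bigr)\|u\|^2-CB^{7/6}\|bu\|^2 .
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $K=0$, so assume that $\Gamma_0=\emptyset$. Let
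$\ell=B^{-1/4}$ and take a partition $\sum_{k\geq0}\chi_k^2=1$ at scale $\ell$.
Here $\chi_0$ is supported in $\{|b|\geq\ell\}$, and the other $\chi_k$ are
supported in squares of side $\bigo(\ell)$ centred on $\Gamma$. The localization
error is $\bigo(B^{1/2})\|u\|^2$.

Let $k\geq1$ and $u_k=\chi_ku$. We use \eqref{eq:local} and the Cauchy--Schwarz
inequality with weight $B^{-1/6}$, and then freeze the coefficients at the centre
of the square. By \eqref{eq:bottom},
\[
\delta\|Xu_k\|^2+\|Zu_k\|^2\geq(1-CB^{-1/6})KB^{2/3}\|u_k\|^2
-CB^{1/6}\bigl(\|u_k\|^2+B\|bu_k\|^2\bigr).
\]
Sum over $k\geq1$, drop the non-negative term with $k=0$, and use
$\|\chi_0u\|^2\leq B^{1/2}\|bu\|^2$.
\end{proof}

\subsection{Reduction to the boundary}
The band function of the de~Gennes model is bounded on one side, so it does not
lie above its osculating parabola. We deal with this by regularizing the ground
state along the flow of $E_1$.

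\begin{prop}\label{prop:lower}
It holds that $\e[\psi_B]\geq KB^{2/3}-CB^{1/2}$.
\end{prop}

\begin{proof}
Write $v=\psi_B$. Then $\|v\|_0^2=1+\bigo(B^{-1/2})$, and $\e[v]\leq CB^{2/3}$ by
\eqref{eq:reduce}. We insert the inequality
$2|x|\leq B^{-1/6}+B^{1/6}x^2$ in \eqref{eq:fibreone} and use the spectral theorem
for $X$. With $M=cB^{5/6}$ and $u=(1+X^2/M)^{-1}v$, the result is
\begin{equation}\label{eq:calculus}
\e[v]\geq(1-CB^{-1/6})\,\delta\,\langle v,X^2u\rangle_0+\|Zv\|_0^2 .
\end{equation}
By the spectral theorem again,
\begin{equation}\label{eq:u}
\begin{gathered}
\|Xu\|_0^2\leq\langle v,X^2u\rangle_0\leq CB^{2/3},\\
0\leq\|v\|_0^2-\|u\|_0^2\leq\frac2M\langle v,X^2u\rangle_0\leq CB^{-1/6}.
\end{gathered}
\end{equation}
We also have the representation
\[
u=\frac{\sqrt M}2\int_\R e^{-\sqrt M|s|}e^{isX}v\ed s .
\]
The derivatives of the flow grow at an exponential rate that does not depend on
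$B$, so $u$ is of class $C^3$ for large $B$. Since
$\|[b,e^{isX}]\|\leq C|s|$, we get from \eqref{eq:moments} that
\begin{equation}\label{eq:bu}
\|bu\|_0\leq\|bv\|_0+CM^{-1/2}\leq CB^{-1/3}.
\end{equation}

It remains to compare $Zv$ with $Zu$. Put $S=[Z,X]$, so that
$ZX^2=X^2Z+2XS+[S,X]$. Since $v=u+X^2u/M$,
\begin{align*}
\|Zv\|_0^2&\geq\|Zu\|_0^2+\frac2M\re\langle Zu,ZX^2u\rangle_0\\
&=\|Zu\|_0^2+\frac2M\Bigl(\|XZu\|_0^2+2\re\langle XZu,Su\rangle_0
+\re\langle Zu,[S,X]u\rangle_0\Bigr)\\
&\geq\|Zu\|_0^2-\frac2M\Bigl(\|Su\|_0^2+\|Zu\|_0\,\|[S,X]u\|_0\Bigr).
\end{align*}
Let $H^2=\|Xu\|_0^2+\|Zu\|_0^2$. By \eqref{eq:XZ} and \eqref{eq:bu},
\[
\|Su\|_0\leq C(B^{2/3}+H),\qquad\|[S,X]u\|_0\leq C(B+H).
\]
Using $2BH\leq B^{2/3}H^2+B^{4/3}$, we find that
\[
\|Zv\|_0^2\geq\|Zu\|_0^2-CB^{-1/6}H^2-CB^{1/2}.
\]
Together with \eqref{eq:calculus} this gives
\[
\e[v]\geq(1-CB^{-1/6})\bigl(\delta\|Xu\|_0^2+\|Zu\|_0^2\bigr)-CB^{1/2}.
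\]
We apply Lemma~\ref{lem:surface} for each $t$, and conclude with \eqref{eq:u} and
\eqref{eq:bu}.
\end{proof}

\section{Proof of Theorems~\ref{thm:DN} and~\ref{thm:robin}}\label{sec:proof}

Theorem~\ref{thm:robin} follows from Propositions~\ref{prop:upper}
and~\ref{prop:lower} and from \eqref{eq:reduce}.

Put $\gamma_B=-\sigma(B)/\sqrt B$. The function $\lambda(B,\cdot)$ is
non-decreasing and vanishes at $\gamma_B$. Applying \eqref{eq:robin} at
$-\alpha\pm\epsilon$, we see that $\gamma_B\to-\alpha$. By the uniformity in
\eqref{eq:robin},
\[
\Theta(\gamma_B)=-K(\gamma_B)B^{-1/3}+\bigo(B^{-1/2}).
\]
Now $\Theta$ is smooth, $\Theta'(-\alpha)>0$, and $K$ is locally Lipschitz because
$\delta$ is smooth and positive. Hence
\[
\gamma_B+\alpha=-\frac{K(-\alpha)}{\Theta'(-\alpha)}B^{-1/3}+\bigo(B^{-1/2}),
\]
which is \eqref{eq:DN}.\qed

\section{Monotonicity of $\sigma(B)$, proof of Theorem~\ref{thm:mono}}\label{sec:mono}

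In this section $\gamma=\gamma_B$. Then $\lambda=0$, and the ground states of $\q$
are the minimizers for $\sigma(B)$. Normalized minimizers for nearby fields form a
precompact set in $H^1(\Omega)$. By the usual perturbation argument,
$\sigma'_+(B)$ and $\sigma'_-(B)$ therefore exist. They are the minimum and the
maximum, over the ground states $\psi$ with $\|\psi\|=1$, of
\[
\frac{s}{\int_\Sigma|\psi|^2\ed S},\qquad\text{where}\quad s=2\int_\Omega j\cdot\A\ed x .
\]
We have $\|P\psi\|^2=\sigma\int_\Sigma|\psi|^2$. By \eqref{eq:trace} and by
\eqref{eq:robin} with $\gamma=0$, the denominator lies between $c\sqrt B$ and
$C\sqrt B$. So it is enough to study $s$ along an arbitrary sequence of ground
states with $B\to\infty$.

\subsection{An inequality on the boundary}
Let $\psi_B=f_B\phi+w$ as in \eqref{eq:dec}. For a function $g$ and a one-form $a$
on $\Sigma$ we write
\[
\langle g\rangle=\int_\Sigma g|\phi|^2\ed S,\qquad
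J(a)=\int_\Omega\chi_0(t)\,j\cdot a\ed x ,
\]
where $\chi_0$ is a fixed cut-off to a collar of $\Sigma$. We have
$\langle1\rangle\to1$. Since $j$ is divergence free and tangent to $\Sigma$, exact
forms of polynomial size in $B$ contribute only $\bigo(B^{-\infty})$ to $J$. The
region outside $\UU$ also contributes $\bigo(B^{-\infty})$, and we ignore it below.

Call a quantity \emph{tame} if it is bounded by $C(1+|\varrho|)^n$ for some $n$
and $C$ independent of $B$. By \eqref{eq:moments} we have
$\|w\|_0\leq CB^{-1/6}$, and $\|r\|_0\leq CB^{1/3}$ in \eqref{eq:Dv}. Hence, if
$g$ and $a$ are tame and $k$ grows at most polynomially,
\begin{equation}\label{eq:profile}
\begin{aligned}
\int\chi_0\,k(\tau)\,g|\psi|^2\ed x&=\langle g\rangle\int_0^\infty kf^2\ed\tau+o(1),\\
B^{-1/2}\int\chi_0\,k(\tau)\,j\cdot a\ed x&=\langle a(E_1)\rangle\int_0^\infty k\,(\xi-\tau)f^2\ed\tau+o(1).
\end{aligned}
\end{equation}

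A function $u$ on $\Sigma$, which may depend on $B$, is \emph{admissible} if $u$,
its first derivatives and $B^{-1/3}$ times its second derivatives are tame. We
define
\[
\p[u]=\bigl\langle\delta|\partial_1u|^2+|\partial_2u|^2\bigr\rangle+2J\bigl(\im(\bar u\ed u)\bigr).
\]

\begin{lemma}\label{lem:p}
If $u$ is admissible, then $\p[u]\geq-o(1)$. For $\zeta=x_1+ix_2$ it holds that
$\p[\zeta]=2s+o(1)$.
\end{lemma}

\begin{proof}
Write $u_1=\partial_1u$, and use \eqref{eq:ims} with the multiplier $\chi_0U$,
where
\[
U=u-iB^{-1/2}\eta(\tau)u_1 .
\]
Since $\int(\eta')^2f^2=1-\delta$, formula \eqref{eq:profile} gives
\[
\int\chi_0^2|\nabla U|^2|\psi|^2\ed x
=\bigl\langle(2-\delta)|u_1|^2+|\partial_2u|^2\bigr\rangle+o(1).
\]
A direct calculation shows that
\begin{multline*}
\im(\bar U\ed U)=\im(\bar u\ed u)-B^{-1/2}\mathrm d\bigl(\eta\re(\bar uu_1)\bigr)\\
+2B^{-1/2}\eta\re(\bar u_1\mathrm du)+B^{-1}\eta^2\im(\bar u_1\mathrm du_1).
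\end{multline*}
We pair this with $2j$. The exact term is negligible, and the last term gives
$\bigo(B^{-1/6})$. By \eqref{eq:profile} and Lemma~\ref{lem:dG}, the third term
gives
\[
4\langle|u_1|^2\rangle\int_0^\infty\eta\,(\xi-\tau)f^2\ed\tau+o(1)
=-2(1-\delta)\langle|u_1|^2\rangle+o(1).
\]
Thus $0\leq\q[\chi_0U\psi]=\p[u]+o(1)$.

Next, $|\partial_1\zeta|=1$, $|\partial_2\zeta|=|b|$ and
$\im(\bar\zeta\ed\zeta)=2A^0$. So $\p[\zeta]=\delta+4J(A^0)+o(1)$. On the other
hand, \eqref{eq:gauge} and \eqref{eq:profile} give
\[
s=2J(A^0)-2\int_0^\infty\tau(\xi-\tau)f^2\ed\tau+o(1)=2J(A^0)+\kappa(\gamma_B)+o(1).
\]
Since $\gamma_B\to-\alpha$, the identity \eqref{eq:critical} shows that
$\p[\zeta]=2s+o(1)$.
\end{proof}

The lemma shows that $\liminf s\geq0$, which proves the first part of
Theorem~\ref{thm:mono}. To prove \eqref{eq:mono} we assume from now on that
\begin{equation}\label{eq:absurd}
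s\to0
\end{equation}
along a sequence, and show that Assumption~\ref{assump} fails.

\subsection{Consequences of \eqref{eq:absurd}}
Let $\zeta_1=\partial_1\zeta$. Where $|b|\leq1/2$ we have
\[
|\zeta_1|=1,\qquad\mathrm d\zeta=\zeta_1(\theta_1-ib\,\theta_2),\qquad
\partial_1\zeta_1=i\varkappa\zeta_1,
\]
with a smooth real function $\varkappa$.

\begin{lemma}\label{lem:null}
For every admissible $h$,
\begin{equation}\label{eq:null}
\delta\bigl\langle\partial_1\re h-\varkappa\im h\bigr\rangle
-2J\bigl((\im h)\,\theta_1+b\,(\re h)\,\theta_2\bigr)\to0 .
\end{equation}
In particular,
\begin{equation}\label{eq:two}
\langle(\partial_1b)^2\rangle\to0\qquad\text{and}\qquad
B^{1/3}J\bigl(b^2\,\partial_2b\;\theta_1\bigr)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=h\zeta_1$. The sum $\p[u]+\p[\bar u]$ contains no $J$-term and is bounded.
By Lemma~\ref{lem:p}, $\p[u]$ is therefore bounded. For each fixed real
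$\epsilon$ we have $\p[\zeta+\epsilon u]\geq-o(1)$, while $\p[\zeta]\to0$. So the
coefficient of $\epsilon$ tends to zero. The forms $\im(\bar\zeta\ed u)$ and
$\im(\bar u\ed\zeta)$ differ by an exact form, so half of this coefficient is
\[
\delta\langle\re(\bar\zeta_1\partial_1u)\rangle
+\langle\re(\partial_2\bar\zeta\,\partial_2u)\rangle
+2J\bigl(\im(\bar u\ed\zeta)\bigr)+o(1).
\]
The middle term is $\bigo(B^{-1/3})$. This proves \eqref{eq:null}.

Take $h=b\,\partial_1b$. The $J$-term is then at most
$C\|P\psi\|\,\|b^2\psi_B\|+o(1)=o(1)$, and we get the first limit in
\eqref{eq:two}. The function $h=iB^{1/3}b^2\partial_2b$ is admissible and satisfies
$\langle|h|\rangle\to0$. It gives the second limit.
\end{proof}

The second limit in \eqref{eq:two} says that the Lorentz force does not confine
the ground state to $\Gamma$ at the scale $B^{-1/3}$. We make this precise with a
virial identity.

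\begin{lemma}\label{lem:virial}
It holds that $\langle(\partial_2b)^2\rangle\to0$.
\end{lemma}

\begin{proof}
For vectors $V_1,V_2$ put
$\TT(V_1,V_2)=\re\bigl(\overline{V_1\cdot P\psi}\;V_2\cdot P\psi\bigr)$. Let $W$ be
a smooth vector field on $\overline\Omega$, tangent to $\Sigma$. Test the
eigenvalue equation with $W\cdot(\nabla+iB\A)\psi$, take real parts and integrate
by parts. With $\mathbf e_k$ the Cartesian basis, this gives
\begin{multline}\label{eq:rellich}
2\int_\Omega\sum_k\TT(\mathbf e_k,\partial_{x_k}W)\ed x+2B\int_\Omega\omega(j,W)\ed x\\
=\int_\Omega|P\psi|^2\Div W\ed x-\sigma\int_\Sigma|\psi|^2\Div_\Sigma W\ed S .
\end{multline}
We choose
\[
W=\chi_0(t)\,F\,(\beta-bN),\qquad F=b\,\partial_2b,
\]
and evaluate the terms up to $o(B^{2/3})$.

\emph{The right-hand side.} We have $\Div W=\Div_\Sigma W+\bigo(t)$, and the error
contributes $\bigo(B^{1/2})$ by \eqref{eq:agmon}. The equation tested with
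$\chi_0(\Div_\Sigma W)\psi$ shows that the rest is
$\bigo(\|P\psi\|)=\bigo(B^{1/2})$.

\emph{The magnetic term.} Since $\omega(\cdot,\beta)=0$, we have near $\Sigma$
\[
\omega(j,W)=Fb\,\omega(N,j)=-b^2\,\partial_2b\,\sqrt{1-b^2}\;j\cdot E_1 .
\]
By \eqref{eq:moments} and \eqref{eq:two}, this term contributes
\[
-2BJ(b^2\partial_2b\,\theta_1)+\bigo(B^{1/3})=o(B^{2/3}).
\]

\emph{The first term.} Near $\Sigma$,
\[
\sum_k\TT(\mathbf e_k,\partial_{x_k}W)
=\TT(\nabla_\Sigma F,E_2)-F\,\TT(\nabla_\Sigma b,N)+\bigo(b^2+t)|P\psi|^2 .
\]
By \eqref{eq:PD}, \eqref{eq:Dv} and \eqref{eq:moments}, the components of $P\psi$
along $N$, $E_1$, $E_2$ are
\[
\sqrt B\,\bigl(-i(f')_B\phi,\ ((\xi-\tau)f)_B\phi,\ 0\bigr)+\bigo(B^{1/3})
\quad\text{in }L^2,
\]
and $\|bP\psi_B\|=o(B^{1/3})$. So the error term is negligible. The term
$F\,\TT(\nabla_\Sigma b,N)$ is negligible too. Indeed $F=\bigo(b)$, and the product
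of the two leading components is purely imaginary.

Now $\partial_1F=g+\bigo(b)$ with $g=\partial_1b\,\partial_2b$, and
$\partial_2F=(\partial_2b)^2+\bigo(b)$. So \eqref{eq:rellich} becomes
\begin{equation}\label{eq:virial}
\|\partial_2b\;Z\psi_B\|_0^2+\re\langle gY\psi_B,Z\psi_B\rangle_0=o(B^{2/3}).
\end{equation}
By \eqref{eq:two} we have $\|g\psi_B\|\to0$. Hence $\NN[g\psi_B]=o(B^{2/3})$ by
\eqref{eq:weighted}, and \eqref{eq:Dv} gives
\[
gY\psi_B=\sqrt B\,((\xi-\tau)f)_B\,g\phi+o(B^{1/3})\quad\text{in }L^2 .
\]
We use that $(\xi-\tau)f$ is orthogonal to $f$ and that $Z$ is symmetric. The
second term in \eqref{eq:virial} is then at most
\[
C\sqrt B\,\|Z(g\phi)\|\,\|w\|_0+o(B^{2/3})=o(B^{2/3}).
\]
We conclude that $\|\partial_2b\;Z\psi_B\|_0=o(B^{1/3})$.

Finally, integrate $(\partial_2F)|\psi_B|^2$ by parts along $E_2$. Since
$\|b\psi_B\|_0\leq CB^{-1/3}$,
\[
\|\partial_2b\;\psi_B\|_0^2\leq2\|b\psi_B\|_0\,\|\partial_2b\;Z\psi_B\|_0
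+\bigo(B^{-1/3})=o(1).\qedhere
\]
\end{proof}

\subsection{End of the proof}
Along a subsequence, $|\phi|^2\mathrm dS$ converges weakly to a probability
measure $\nu$ on $\Sigma$. By \eqref{eq:moments}, \eqref{eq:two} and
Lemma~\ref{lem:virial}, it is supported in $\Gamma_0$. In particular
$\Gamma_0\neq\emptyset$, so $K=0$. By \eqref{eq:calculus}, \eqref{eq:reduce} and
Proposition~\ref{prop:upper},
\[
\|Z\psi_B\|_0^2\leq\e[\psi_B]\leq CB^{1/2}.
\]
For a fixed real $h\in C^\infty(\Sigma)$ it follows that
\[
J(bh\,\theta_2)=\bigo(B^{-1/3}B^{1/4})\to0 .
\]
Therefore \eqref{eq:null} gives $\int\partial_1h\ed\nu=0$ for all such $h$. This
means that $\nu$ is invariant under the flow of $E_1$.

So $\Gamma_0$ contains a complete orbit of $E_1$. Where $|b|<1/2$, the orbits of
$E_1$ are the components of the regular level curves of $x_3|_\Sigma$. An orbit
that stays in the compact set $\Gamma_0$ is therefore a closed curve in a plane
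$\{x_3=\mathrm{const}\}$. This contradicts Assumption~\ref{assump} and proves
\eqref{eq:mono}. A continuous function with positive right derivative is strictly
increasing, so the proof of Theorem~\ref{thm:mono} is complete.\qed

\appendix
\section{Model operators}\label{sec:models}

\subsection{The de Gennes operator with a Robin condition}
Let $\mu(\gamma,p)$ be the lowest eigenvalue of
$-\partial_\tau^2+(\tau-p)^2$ in $L^2(\R_+)$, with the condition
$v'(0)=\gamma v(0)$. We use the following facts from \cite{Ka}, which are recalled
in \cite[Section~2.2]{HKN}.
\begin{itemize}
\item The function $\mu(\gamma,\cdot)$ decreases from $+\infty$ to a unique
minimum $\Theta(\gamma)<1$, and then increases to $1$.
\item The minimum is attained at $\xi=\sqrt{\Theta+\gamma^2}$.
\item The function $\Theta$ is smooth, and $\Theta'(\gamma)=f(0)^2>0$. Here $f$ is
the positive normalized ground state for $p=\xi$.
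\item The function $\Theta$ has exactly one zero, which we denote by $-\alpha<0$.
\end{itemize}
The function $f$ belongs to the Schwartz class, and $\int(\xi-\tau)f^2=0$. We
define
\[
\delta=\tfrac12\partial_p^2\mu(\gamma,\xi),\qquad
m(\tau)=2\int_0^\tau(\xi-\tau')f(\tau')^2\ed\tau',\qquad
\kappa(\gamma)=\int_0^\infty m\ed\tau .
\]
We also let $\eta$ be the primitive of $m/f^2$ with $\int\eta f^2=0$.

\begin{lemma}\label{lem:dG}
We have $0\leq m<f^2$, and $\eta f$ is the derivative of the ground state with
respect to $p$ at $p=\xi$. Moreover,
\begin{gather*}
1-\delta=\int_0^\infty(\eta')^2f^2\ed\tau=-2\int_0^\infty\eta\,(\xi-\tau)f^2\ed\tau,
\qquad\delta=\xi f(0)^2>0,\\
\kappa=2\int_0^\infty\tau(\tau-\xi)f^2\ed\tau=\Theta-\tfrac12\gamma f(0)^2<1 .
\end{gather*}
In particular,
\begin{equation}\label{eq:critical}
\kappa(-\alpha)=\tfrac12\delta(-\alpha).
\end{equation}
Finally, locally uniformly in $\gamma$,
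\begin{equation}\label{eq:angle}
s\,\Theta(\gamma/\sqrt s)+1-s\geq\Theta(\gamma)+c(1-s),\qquad0<s\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ vanishes at $0$ and at infinity, and it first increases and then
decreases. So $m\geq0$. The function $g=f'+(\tau-\xi)f$ satisfies
$g'=(\tau-\xi)g+(1-\Theta)f$. Thus $e^{-(\tau-\xi)^2/2}g$ increases to $0$, and
$g<0$. Since $(f^2-m)'=2fg$ and $f^2-m\to0$, we get $m<f^2$.

The relation $(f^2\eta')'=2(\xi-\tau)f^2$, with $\eta'(0)=0$, is the equation for
the $p$-derivative of the ground state. Second order perturbation theory gives
$\delta=1+2\int\eta(\xi-\tau)f^2$, and an integration by parts gives the other
expression for $1-\delta$.

Let $v$ be the normalized ground state for a general $p$. Integrating the
derivative of $(v')^2-((\tau-p)^2-\mu)v^2$, we get
\[
\partial_p\mu=(p^2-\mu-\gamma^2)\,v(0)^2 .
\]
Differentiation at $p=\xi$ gives $\delta=\xi f(0)^2$.

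By scaling, $s\Theta(\gamma/\sqrt s)$ is the minimum over $p$ of the lowest
eigenvalue of $-\partial_\tau^2+(s\tau-p)^2$. Its derivative at $s=1$ is therefore
both $\Theta-\frac12\gamma\Theta'$ and $2\int\tau(\tau-\xi)f^2=\int m$. This gives
the formula for $\kappa$, and $\kappa<1$ because $m<f^2$. For $\gamma=-\alpha$ we
have $\Theta=0$ and $\xi=\alpha$, which gives \eqref{eq:critical}.

The derivative of the left-hand side of \eqref{eq:angle} is
$\kappa(\gamma/\sqrt s)-1$. It is negative on $(0,1]$ and at most $-c$ on
$[\frac12,1]$. This proves \eqref{eq:angle}.
\end{proof}

For $x\in\R$ we consider the non-negative form
\[
a_x[v]=\int_0^\infty|v'|^2+\bigl((\xi+x-\tau)^2-\Theta\bigr)|v|^2\ed\tau+\gamma|v(0)|^2 .
\]

\begin{lemma}\label{lem:fibre}
Write $v=\phi f+w$, with $\phi\in\mathbb C$ and $w\perp f$. Uniformly for $x\in\R$,
and locally uniformly in $\gamma$,
\begin{align}
a_x[v]&\geq\frac{\delta x^2}{1+C|x|+Cx^2}\,\|v\|^2,\label{eq:fibreone}\\
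a_x[v]&\geq c\bigl(x^2|\phi|^2+\|w\|^2+\|w'\|^2+\|(\xi+x-\tau)w\|^2\bigr).\label{eq:fibretwo}
\end{align}
\end{lemma}

\begin{proof}
For small $x$, \eqref{eq:fibreone} is Taylor's formula for $\mu$. For the other
$x$ it follows from the monotonicity of $\mu$ on each side of $\xi$.

We turn to \eqref{eq:fibretwo}. Since $a_x[f]=x^2$, we have
$a_x[w]\leq2a_x[v]+2x^2|\phi|^2$. The trace inequality bounds
$\|w'\|^2+\|(\xi+x-\tau)w\|^2$ by $C(a_x[w]+\|w\|^2)$, and the same holds for $v$.
It is therefore enough to bound $x^2|\phi|^2$ and $\|w\|^2$ by $Ca_x[v]$.

Let $|x|\leq x_0$, with $x_0$ small. The first bound follows from
\eqref{eq:fibreone}. The spectral gap of $a_0$ gives $a_x[w]\geq c\|w\|^2$, and the
second bound follows.

Let $|x|\geq x_0$. Then $\|w\|^2\leq\|v\|^2\leq Ca_x[v]$ by \eqref{eq:fibreone}.
The bound on $x^2|\phi|^2$ follows from
$x\phi=\int f(\xi+x-\tau)v-\int f(\xi-\tau)v$.
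\end{proof}

\subsection{The Montgomery operator}
We denote by $\hat\nu_0$ the infimum, over $p\in\R$, of the lowest eigenvalue of
$-\partial_y^2+(p+y^2)^2$ in $L^2(\R)$. It is positive and attained
\cite{Mo,PK}, and the corresponding ground state is a Schwartz function
\cite[Appendix~A]{FP}. By a dilation, for $c_1,c_2>0$,
\[
\min_{p}\ \inf\operatorname{Spec}\bigl(-c_1\partial_y^2+c_2(p+By^2/2)^2\bigr)
=2^{-2/3}\hat\nu_0\,(c_1^2c_2)^{1/3}B^{2/3}.
\]

\end{document}
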